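# Faster Hypertriangle Counting via Weighted Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul-Pena, Surianarayanan, Chakrabarty and Seshadhri count all 26 motifs on three hyperedges in time $O(hr^2\kappa^2)$, where $h$ is the input size, $r$ the rank and $\kappa$ the hyperedge degeneracy. We improve this to $O(hr\kappa^2)$ in linear space, and to $O(h\kappa^2+hr\kappa^{1.626})$ with fast matrix multiplication. If the incidence graph has degeneracy $b$, we obtain time $2^{O(b)}h^{1.385}$ for arbitrary $r$ and $\kappa$. The best previous bound in terms of $h$ was near-quadratic, even for bounded rank. For bounded $b$, we show that 12 motifs can be counted in linear time and that each of the other 14 has exactly the exponent of triangle counting in sparse graphs.

## 1. Introduction

Let $G=(V,E)$ be a hypergraph with $m$ distinct nonempty hyperedges, no isolated vertices, rank $r=\max_e|e|\ge2$, and size $h=|V|+\sum_e|e|$. Let $d_v$ be the degree of $v$.

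Given an order on $V$, the *sink* $\ell(e)$ is the last vertex of $e$, and $d_v^+$ counts the hyperedges that contain $v$ as a non-sink. The *hyperedge degeneracy* $\kappa$ is the minimum of $\max_v d_v^+$ over all orders. We fix an optimal order, which can be found in time $O(h)$ [1, Section 4].

Let $b$ be the degeneracy of the vertex–hyperedge incidence graph. Then
$$b\le\min\{r,\kappa\}.$$
To see this, take a subgraph of minimum degree $b$. It contains a hyperedge, so $b\le r$. If $b\ge2$, its first vertex is not the sink of any of its neighbours in the subgraph, so $b\le\kappa$. Both $r$ and $\kappa$ can be unbounded when $b=2$.

Three hyperedges determine seven Venn regions: one *central* region, three *pair* regions and three *private* regions. A *motif* records which regions are empty, up to permuting the hyperedges. Connected triples of distinct hyperedges realise 26 motifs [2]. Twenty are *closed* (pairwise intersecting) and six are *open*. The *census* is the list of all 26 counts. A motif is *nested* if it forces one hyperedge to contain another.

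### Previous results

The algorithms of Lee, Ko and Shin [2] and Yin et al. [3] take time cubic in $m$ in the worst case. The best bounds we know of are the following.

- The main theorem of Paul-Pena et al. [1] computes the census in time $O(r^2\sum_v d_v(d_v^+)^2)=O(hr^2\kappa^2)$ and space $O(h)$.
- Krishnakumar and Roth [4] obtain time $f(r)\tilde O(m^2)$ for every motif and $f(r)\tilde O(m)$ for nested motifs. They exclude the latter bound for the other motifs, assuming both the Triangle and the Hyperclique Hypotheses.
- Bressan et al. [5] give a data structure that finds the Venn pattern of one triple in time $O(\beta\log^2h)$, where $\beta\le b$ is their *bidegeneracy*. They note that it speeds up the pattern tests in [1]. Below we credit it with replacing one factor $r$ by $\beta\log^2h$.

### New results

Let $\omega\in[2,3]$ be any constant such that $n\times n$ integer matrices can be multiplied in time $O(n^\omega)$. Every $\omega>9/4$ is admissible [6, 7]. Only our numerical exponents depend on that value. All our algorithms are deterministic.

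**Theorem 1.** The census can be computed within each of the following bounds.

**(a)** Space $O(h)$ and time
$$O\Big(h+r\sum_v d_v(d_v^+)^2\Big)=O(hr\kappa^2),$$
without fast matrix multiplication.

**(b)** Time
$$O\Big(h\kappa^2+\min\big\{hr\kappa^{(\omega+1)/2},\ (h\kappa)^{2\omega/(\omega+1)},\ m^\omega\big\}\Big).$$
The 20 motifs with an empty private region need only time $O(h\kappa^2)$.

**(c)** Time
$$2^{O(b)}\min\big\{hr+m\kappa,\ h^{2\omega/(\omega+1)}\big\}.$$

| Setting | Previous bound | This paper |
|---|---|---|
| Any hypergraph, linear space | $hr^2\kappa^2$ | $hr\kappa^2$ |
| Any hypergraph | $hr\kappa^2\min\{r,\beta\log^2h\}$ | $h\kappa^2+hr\kappa^{1.626}$ |
| Bounded rank | $\min\{m\kappa^2,\tilde O(m^2)\}$ | $\min\{m\kappa,m^{1.385}\}$ |
| Bounded $b$ | $hr\kappa^2\min\{r,\log^2h\}$ | $\min\{hr+m\kappa,h^{1.385}\}$ |

For graphs, (c) recovers the triangle-counting bounds of Chiba and Nishizeki [8] and of Alon, Yuster and Zwick [9]. The next theorem shows that improving its exponent is equivalent to improving theirs.

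**Theorem 2.** Let $\tau\ge1$.

1. The 12 nested motifs can be counted in time $2^{O(b)}h$.
2. If triangles in $\mu$-edge graphs can be counted in time $O(\mu^\tau)$, then the census can be computed in time $2^{O(b)}h^\tau\log^3h$.
3. If any one of the 14 non-nested motifs can be counted in time $O(h^\tau)$ in hypergraphs of rank at most 4, then triangles can be counted in time $O(\mu^\tau)$.

Finally, a polynomial improvement of (a), at any polynomial ratio of $\kappa$ to $r$, must beat exhaustive search for cliques.

**Theorem 3.** Fix a rational $\gamma\ge0$ and $0<\varepsilon\le1/3$. Suppose the census can be computed in time $O((hr\kappa^2)^{1-\varepsilon})$ on hypergraphs with $\kappa=\Theta(r^\gamma)$. Then, for infinitely many $k$, a $3k$-clique in an $N$-vertex graph can be detected in time $O(N^{3k(1-\varepsilon)})$.

The reduction is combinatorial. So the combinatorial clique hypothesis (see [10]) rules out such an improvement by a combinatorial algorithm, in the usual informal sense. We do not claim that (b), or the dependence on $b$ in (c), is optimal.

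We prove Theorem 1 in a stronger form. For any fixed $\theta$, it also classifies triples by whether each region has size $0,1,\dots,\theta$ or more than $\theta$. This covers the threshold motifs of [11] for constant thresholds, an extension proposed in [1].

### Method

We mark a small *kernel* in each hyperedge. Apart from triples that can be listed, the seven region sizes are then determined by data attached to the three pairs. Each count becomes a sum of traces of products of three matrices. Each matrix is a sparse matrix plus a product of two matrices with sparse rows. Only two terms in the expansion of such a trace are nontrivial, and both are weighted triangle counts.

The sink orientation is from [1]. Related splittings of a hypergraph into parts of small rank and small degree appear in [5, 12]. Inclusion–exclusion over subsets of small sets is standard; see [13]. Theorem 2 is analogous to the correspondence between 6-cycles in degenerate graphs and triangles in sparse graphs [14].

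## 2. Preliminaries

We use a word RAM whose words can address the memory used. Sparse tables are indexed by constant-length tuples of integers. In our algorithms, no table look-up affects which later look-ups are made. Look-ups can therefore be answered by radix sort, in batches whose size is the table size plus the index range. This takes constant amortised time per look-up and space linear in the batch size.

**Lemma 4.** Let $C_1,C_2,C_3$ be square integer matrices with $\mu$ nonzero entries in total. The following hold, up to an additive term linear in the matrix dimensions.

1. If the undirected graph formed by their supports, ignoring loops, has degeneracy $d$, then $\operatorname{tr}(C_1C_2C_3)$ can be computed in time $O(\mu(d+1))$.
2. This trace can always be computed in time $O(\mu^{2\omega/(\omega+1)})$.
3. If $A,B$ have at most $k$ nonzero entries per row, then $\operatorname{tr}(AB^TC_2C_3)$ can be computed in time $O(k\mu)$. It suffices to read column $x$ of $C_2$ and row $x$ of $C_3$ for one $x$ at a time.

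*Proof.* Parts 1 and 2 are the arguments of [8] and [9].

For 1, enumerate each closed walk of length three from its first index in a degeneracy order, and look up the closing entry.

For 2, put $\Delta=\mu^{(\omega-1)/(\omega+1)}$. Closed walks through an index incident with at most $\Delta$ entries can be enumerated in time $O(\mu\Delta)$. The remaining $O(\mu/\Delta)$ indices are handled by dense multiplication.

For 3, write the trace as
$$\sum_x\sum_\phi (B^TC_2)[\phi,x]\,(C_3A)[x,\phi].$$
For each $x$, accumulate the two vectors in reusable arrays. Each nonzero entry of $C_2$ or $C_3$ causes at most $k$ updates. ∎

**Queries.** We consider ordered triples $(e_1,e_2,e_3)\in E^3$, with repetitions allowed and indices taken modulo 3. Put $s_i=|e_i\cap e_{i+1}|$ and $z=|e_1\cap e_2\cap e_3|$. The central region, the $i$th pair region and the $i$th private region have sizes
$$z,\qquad s_i-z,\qquad |e_i|-s_{i-1}-s_i+z. \tag{1}$$

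Fix a constant $\theta\ge0$. A *query* prescribes exact sizes in $\{0,\dots,\theta\}$ for some of the regions and asks how many ordered triples comply.

The indicator that a region is nonempty is one minus the indicator that it has size 0. Hence the number of ordered triples with a given emptiness pattern is a signed sum of $O(1)$ queries. Each of these queries prescribes 0 for every empty region of the pattern. The pattern of a motif forces distinct hyperedges, so dividing by its number of symmetries gives the motif count. Threshold patterns are handled in the same way, using $[x>\theta]=1-\sum_{j=0}^{\theta}[x=j]$.

It therefore suffices to answer one query, which we now fix.

## 3. Reduction to traces

### 3.1 Splits and signatures

A *$(p,q)$-split* assigns to each hyperedge a *kernel* $K(e)\subseteq e$ of size at most $p$ such that, with
$$e^\circ=e\setminus K(e),\qquad Q_v=\{e:v\in e^\circ\},\qquad q_v=|Q_v|,$$
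we have $q_v\le q$ for all $v$. Put
$$Z=h+\sum_v d_vq_v\le h(q+1).$$

We use two splits, both computable in time $O(h)$.

- The *sink split* has $K(e)=\{\ell(e)\}$. Here $p=1$, $q=\kappa$ and $q_v=d_v^+$.
- The *balanced split* orients the incidence graph with out-degrees at most $b$, using a degeneracy order [15], and lets $K(e)$ be the out-neighbours of $e$. Here $p=q=b$.

List each kernel in the vertex order. Define $\alpha(e,f)\in\{0,1,2\}^p$ as follows. Its $j$th entry is 2 if the $j$th vertex of $K(e)$ lies in $K(f)$, and 1 if that vertex lies in $f^\circ$. It is 0 otherwise, including when $j>|K(e)|$.

The *colour* of $(e,f)$ is $\chi(e,f)=(\alpha(e,f),\alpha(f,e))$, and its *signature* is
$$\sigma(e,f)=(\chi(e,f),|e\cap f|).$$
The *kernel signature* $\sigma_0(e,f)$ is obtained by changing every 1 in the colour to 0 and replacing $|e\cap f|$ by $|K(e)\cap K(f)|$. It is determined by $\sigma(e,f)$. The two signatures agree outside the symmetric relation
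$$X=\{(e,f)\in E^2:\ e\cap f^\circ\ne\emptyset\ \text{ or }\ e^\circ\cap f\ne\emptyset\}.$$
We have $|X|\le2Z$. An *$X$-triangle* is an ordered triple with $(e_i,e_{i+1})\in X$ for all $i$.

The *list of $e$* consists of all $f$ with $(e,f)\in X$, together with their signatures. To compute it, scan all hyperedges through $v$ for each $v\in e^\circ$, and scan $Q_v$ for each $v\in K(e)$. This meets $f$ once for each vertex of $(e\cap f)\setminus(K(e)\cap K(f))$. Comparing the two kernels then completes the signature. Computing all lists takes time $p^{O(1)}Z$. For the sink split, the lists can be produced one at a time in space $O(h)$.

### 3.2 Recovering the triple intersection from pairs

Write $z=t+z^\circ$, where $z^\circ=|e_1^\circ\cap e_2^\circ\cap e_3^\circ|$. Thus $t$ counts the common vertices that lie in at least one kernel.

*The number $t$ depends only on the three colours $\chi(e_i,e_{i+1})$.* Indeed, classify these vertices by the first kernel that contains them. Then $t$ is the sum of the numbers of positions at which

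- $\alpha(e_1,e_2)$ and $\alpha(e_1,e_3)$ are both nonzero;
- $\alpha(e_2,e_1)$ is 1 and $\alpha(e_2,e_3)$ is nonzero;
- $\alpha(e_3,e_1)$ and $\alpha(e_3,e_2)$ are both 1.

A triple *provisionally complies* with the query if it complies when $z$ is replaced by $t$ in (1). The answer to the query is the number of provisionally complying triples plus
$$\mathrm{Corr}=\sum_{(e_1,e_2,e_3):\ z^\circ>0}\big([\text{complies}]-[\text{provisionally complies}]\big). \tag{2}$$
Every triple in this sum is an $X$-triangle.

**Lemma 5.** $\mathrm{Corr}$ can be computed in time $p^{O(1)}(Z+hq^2)$.

*Proof.* Store all lists. For each $e_1$, group the pairs $(v,e_2)$ with $v\in e_1^\circ$ and $e_2\in Q_v$ by $e_2$. For each group, scan the corresponding sets $Q_v$. A hyperedge $e_3$ is met exactly $z^\circ$ times. Its summand in (2) is determined by $z^\circ$, the hyperedge sizes and three signatures, which we look up. The total length of the scans is $\sum_vq_v^3\le hq^2$. ∎

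### 3.3 The matrices

Fix colours $c_1,c_2,c_3$, one of $9^{3p}$ choices. We count the provisionally complying triples with $\chi(e_i,e_{i+1})=c_i$ for all $i$. The colours fix $t$. If the query prescribes a central size other than $t$, we discard this choice.

Our matrices are indexed by the $O(h)$ *nodes* $(e,j)$ with $0\le j\le|e|$. We say that $(e,j)$ lies *above* $e$. Let $\langle e,j\rangle$ be its unit column vector, or the zero vector if $j$ is out of range.

If the query prescribes size $a_i$ for the $i$th private region, put
$$L_i(e,s)=\langle e,s\rangle,\qquad R_i(e,s)=\langle e,\ |e|+t-a_i-s\rangle.$$
Otherwise put $L_i(e,s)=R_i(e,s)=\langle e,0\rangle$. In both cases $R_i(e_i,s_{i-1})^TL_i(e_i,s_i)$ is the indicator of the provisional condition on the $i$th private region. Vectors above different hyperedges are orthogonal.

Call a signature $(c,s)$ *$i$-admissible* if $c=c_i$ and $s-t$ equals the size prescribed for the $i$th pair region, if one is prescribed. Define
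$$J_i(e,f;(c,s))=\begin{cases}L_i(e,s)R_{i+1}(f,s)^T&\text{if }(c,s)\text{ is $i$-admissible},\\0&\text{otherwise,}\end{cases}$$
and
$$M_i=\sum_{e,f\in E}J_i(e,f;\sigma(e,f)).$$
Expanding the trace gives
$$\operatorname{tr}(M_1M_2M_3)=\sum_{e_1,e_2,e_3}\ \prod_{i=1}^3[\sigma(e_i,e_{i+1})\text{ is $i$-admissible}]\ R_i(e_i,s_{i-1})^TL_i(e_i,s_i).$$
This is exactly the required count. The matrices $M_i$ may be dense, and we never construct them.

### 3.4 A sparse part and a factored part

Put
$$S_i(e,f)=J_i(e,f;\sigma(e,f))-J_i(e,f;\sigma_0(e,f)),\qquad S_i=\sum_{(e,f)\in X}S_i(e,f).$$
Then $S_i$ has $O(Z)$ nonzero entries, and
$$\operatorname{tr}(S_1S_2S_3)=\sum_{X\text{-triangles}}\operatorname{tr}\big(S_1(e_1,e_2)S_2(e_2,e_3)S_3(e_3,e_1)\big). \tag{3}$$
Each summand is determined by the three signatures and the hyperedge sizes.

A *flag of $e$* is a pair of sets $(P,T)$ with $P\subseteq T\subseteq K(e)$. Each hyperedge has at most $3^p$ flags. Radix sort assigns integer names to the distinct flags in time $2^{O(p)}h$.

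**Lemma 6.** We have $M_i=S_i+A_iB_i^T$, where $A_i$ and $B_i$ are node-by-flag matrices with entries in $\{0,\pm1\}$, computable in time $2^{O(p)}h$. In each of them, the rows above $e$ contain at most $2^p$ nonzero entries, all in columns that are flags of $e$.

*Proof.* Since $\sigma=\sigma_0$ outside $X$,
$$M_i-S_i=\sum_{e,f}J_i(e,f;\sigma_0(e,f)).$$
Write $c_i=(\alpha,\alpha')$. The sum is zero unless $\alpha$ and $\alpha'$ contain no 1, they contain the same number $s$ of 2s, and $(c_i,s)$ is $i$-admissible. Assume that these conditions hold.

Let $P(e)$ consist of the vertices of $K(e)$ at the positions where $\alpha$ is 2. Define $P'(f)$ from $K(f)$ and $\alpha'$ in the same way. Hyperedges lacking a required position contribute nothing and are omitted.

Now $\sigma_0(e,f)=(c_i,s)$ if and only if $P(e)=P'(f)=K(e)\cap K(f)$. The indicator of this event is
$$[P(e)=P'(f)]\sum_{T:\ P(e)\subseteq T\subseteq K(e)\cap K(f)}(-1)^{|T|-s}.$$
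We may therefore take column $(P,T)$ of $A_i$ and of $B_i$ to be, respectively,
$$(-1)^{|T|-s}\sum_{e:\ P(e)=P,\ T\subseteq K(e)}L_i(e,s)
\qquad\text{and}\qquad
\sum_{f:\ P'(f)=P,\ T\subseteq K(f)}R_{i+1}(f,s).$$
These have the stated properties. ∎

Put $W_i=B_i^TA_{i+1}$. This matrix has at most $4^pm$ nonzero entries, each of absolute value at most $m$, and can be computed in time $2^{O(p)}h$. An entry $W_i[\phi,\psi]$ can be nonzero only if $\phi$ and $\psi$ are flags of a common hyperedge. By Lemma 6 and cyclicity of the trace,
$$\begin{aligned}\operatorname{tr}(M_1M_2M_3)={}&\operatorname{tr}(S_1S_2S_3)+\operatorname{tr}(W_1W_2W_3)\\&+\sum_{i=1}^3\operatorname{tr}(A_iB_i^TS_{i+1}S_{i+2})+\sum_{i=1}^3\operatorname{tr}(S_iA_{i+1}W_{i+1}B_{i+2}^T).\end{aligned} \tag{4}$$

**Lemma 7.** The second line of (4) can be computed in time $2^{O(p)}Z$. For the sink split, every term of (4) except $\operatorname{tr}(S_1S_2S_3)$ can be computed in time $O(Z)$ and space $O(h)$.

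*Proof.* Lemma 4(3) handles the first sum. A term of the second sum equals
$$\sum_{x,y,\phi,\psi}S_i[x,y]\,A_{i+1}[y,\phi]\,W_{i+1}[\phi,\psi]\,B_{i+2}[x,\psi].$$
Each nonzero entry of $S_i$ requires at most $4^p$ look-ups in $W_{i+1}$.

Neither computation needs the matrices $S_i$ to be stored, because the list of $e$ yields all their rows and columns above $e$. For the sink split, all stored tables therefore have size $O(h)$.

Finally, if $p=1$, every flag other than $(\emptyset,\emptyset)$ shares a hyperedge with at most two other flags. Lemma 4(1) then computes $\operatorname{tr}(W_1W_2W_3)$ in time $O(h)$. ∎

## 4. Linear space: proof of Theorem 1(a)

Use the sink split. By Lemma 7, only (2) and (3) remain. It suffices to generate all $X$-triangles, each with its signatures and its value of $z^\circ$.

Define
$$\mathrm{Out}(e)=\{f:e\cap f^\circ\ne\emptyset\},\qquad \lambda(e)=\sum_{v\in e}d_v^+.$$
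Then $|\mathrm{Out}(e)|\le\lambda(e)$ and $|e|\le\lambda(e)+1$. Let $\preceq$ order the hyperedges by their sinks, with ties broken arbitrarily.

We claim that $(e,f)\in X$ and $e\preceq f$ imply $f\in\mathrm{Out}(e)$. Otherwise $e\cap f^\circ=\emptyset$ and $e^\circ\cap f\ne\emptyset$. Then $\ell(f)\in e^\circ$, so $\ell(f)$ strictly precedes $\ell(e)$, a contradiction.

Process each $f$ in turn. Store its list in an array indexed by $E$, and mark the vertices of $f^\circ$. For each $e\preceq f$ in this list, do the following.

1. Mark the vertices of $e$ in a second array, and scan $Q_v$ for all $v\in e$.
2. For each $g\in\mathrm{Out}(e)$, the scan yields $|e\cap g^\circ|$, the number $|e^\circ\cap f^\circ\cap g^\circ|$, and whether $\ell(e)\in g^\circ$. Testing whether $\ell(g)\in e$ and whether $\ell(g)=\ell(e)$ completes $\sigma(e,g)$.
3. For each such $g$ that satisfies $g\succeq f$ and is in the list of $f$, output all distinct orderings of $(e,f,g)$.

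Arrays are reset by revisiting the cells that were touched, and the space is $O(h)$.

By the claim, every $X$-triangle is output exactly once, and each $e$ is scanned at most $|\mathrm{Out}(e)|$ times. The time is thus $O(Z+\sum_e\lambda(e)^2)$. By Cauchy–Schwarz,
$$\sum_e\lambda(e)^2\le\sum_e|e|\sum_{v\in e}(d_v^+)^2\le r\sum_vd_v(d_v^+)^2.$$
This proves (a). ∎

## 5. Proof of Theorem 1(b)

Use the sink split, so that $Z=O(h\kappa)$, and store all lists. By Lemmas 5 and 7, everything except $\operatorname{tr}(S_1S_2S_3)$ takes time $O(h\kappa^2)$.

### Case 1: some private region is prescribed

By symmetry, assume it is the private region of $e_1$. Call $f$ a *partner* of $e$ if
$$|e\cap f^\circ|\ge\frac{|e|}{2\theta+4}\qquad\text{or}\qquad f\in Q_{\ell(e)}.$$
Since $\sum_f|e\cap f^\circ|=\lambda(e)\le|e|\kappa$, each hyperedge has at most $(2\theta+5)\kappa$ partners. They can be read off its list.

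We claim that in every triple contributing to (3), the hyperedge in some position is a partner of the hyperedge in another position.

The size in either signature of a pair is at most the true intersection size. By the definition of $L_1$ and $R_1$, a contributing triple therefore satisfies
$$|e_1\cap e_2|+|e_1\cap e_3|\ge|e_1|+t-a_1\ge|e_1|-\theta.$$

If $|e_1|\ge2\theta+4$, then some $f\in\{e_2,e_3\}$ has
$$|e_1\cap f^\circ|\ge\frac{|e_1|-\theta}{2}-1\ge\frac{|e_1|}{4},$$
so $f$ is a partner of $e_1$.

If $|e_1|<2\theta+4$, use $(e_1,e_2)\in X$. Either $e_1\cap e_2^\circ\ne\emptyset$, and $e_2$ is a partner of $e_1$, or $\ell(e_2)\in e_1^\circ$, and $e_1$ is a partner of $e_2$. This proves the claim.

Now enumerate a hyperedge, one of its partners and one member of its list, in all six orders. This gives $O(\kappa|X|)=O(h\kappa^2)$ candidates. Evaluate each by looking up its signatures. To avoid duplicates, count a triple only for the first ordered pair of positions that is in the partner relation.

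The query is thus answered in time $O(h\kappa^2)$. A motif with an empty private region needs only queries of this kind. There are 20 such motifs: the remaining six have a nonempty centre and 0, 1, 2 or 3 nonempty pair regions, or an empty centre and 2 or 3 nonempty pair regions.

### Case 2: no private region is prescribed

Only the nodes $(e,0)$ occur, so the $S_i$ are $m\times m$ matrices with $O(h\kappa)$ nonzero entries. Dense multiplication gives time $O(m^\omega)$, and Lemma 4(2) gives $O((h\kappa)^{2\omega/(\omega+1)})$. It remains to prove the bound $O(hr\kappa^{(\omega+1)/2})$.

*Removing pairs that meet only in a sink.* The entry $S_1[e,f]$ now depends only on $\sigma(e,f)$. Suppose that $e^\circ\cap f^\circ=\emptyset$. Only the last vertex of $e\cap f$ can be the sink of $e$ or of $f$, so $|e\cap f|\le1$. Exactly one of the following holds:

- $\ell(e)\in f^\circ$, and $\sigma(e,f)=((1,0),1)$;
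- $\ell(f)\in e^\circ$, and $\sigma(e,f)=((0,1),1)$;
- $(e,f)\notin X$, and $S_1[e,f]=0$.

Define $E\times V$ matrices by $D[e,v]=[v=\ell(e)]$ and $F[e,v]=[v\in e^\circ]$. By the three cases, there are constants $\xi,\eta\in\{0,\pm1\}$ such that
$$S^\circ=S_1-\xi DF^T-\eta FD^T$$
vanishes at $(e,f)$ whenever $e^\circ\cap f^\circ=\emptyset$. The matrix $S^\circ$ can be constructed in time $O(Z)$.

The rows of $D$ and $F$ have at most $r$ nonzero entries. Lemma 4(3) therefore computes $\operatorname{tr}(DF^TS_2S_3)$ and $\operatorname{tr}(FD^TS_2S_3)$ in time $O(hr\kappa)$.

*One small product per vertex.* We still need
$$\operatorname{tr}(S^\circ S_2S_3)=\sum_{e,f}S^\circ[e,f]\,(S_2S_3)[f,e].$$
Every pair in the support of $S^\circ$ lies in some $Q_v\times Q_v$. It suffices to compute the $Q_v\times Q_v$ block of $S_2S_3$ for each $v$ with $q_v\ge1$.

Let $n_v$ be the total number of nonzero entries in the rows $Q_v$ of $S_2$ and the columns $Q_v$ of $S_3$. Each hyperedge lies in at most $r$ sets $Q_v$, so
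$$\sum_vn_v=O(hr\kappa).$$

We compute each block by the heavy–light method of Yuster and Zwick [16], with threshold $\Delta=\kappa^{(\omega-1)/2}$. An inner index is *light* if it occurs in at most $\Delta$ of these $n_v$ entries. Adding the outer products of the light indices directly takes time $O(q_v^2+n_v\Delta)$.

There are at most $n_v/\Delta$ heavy indices. Their contribution is a sum of at most $1+n_v/(\Delta q_v)$ products of $q_v\times q_v$ matrices, which takes time
$$O\big(q_v^\omega+n_vq_v^{\omega-1}/\Delta\big)=O(q_v^\omega+n_v\Delta).$$
Summing over $v$ gives $O(h\kappa^{\omega-1}+hr\kappa\Delta)=O(hr\kappa^{(\omega+1)/2})$. This proves (b). ∎

## 6. Small incidence degeneracy

Use the balanced split, so that $p=q=b$ and $Z=O(hb)$. By Lemmas 5 and 7, after time $2^{O(b)}h$ it remains to compute
$$\operatorname{tr}(S_1S_2S_3)\qquad\text{and}\qquad\operatorname{tr}(W_1W_2W_3) \tag{5}$$
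for each of the $2^{O(b)}$ choices of colours. All these matrices can be built in time $2^{O(b)}h$ and have $2^{O(b)}h$ nonzero entries.

**Proof of Theorem 1(c).** Lemma 4(2) gives the bound $2^{O(b)}h^{2\omega/(\omega+1)}$. For the other bound we use Lemma 4(1).

Each edge of the graph $X$ can be directed as $e\to f$ with $e\cap f^\circ\ne\emptyset$. The out-degrees are at most $rb$, so $X$ has degeneracy at most $2rb$. Enumerating its triangles as in Lemma 4(1) and using (3), we obtain the first trace in time $2^{O(b)}hr$.

For the second trace, order the flags $(P,T)$ by the first vertex of $T$, placing $(\emptyset,\emptyset)$ last. Suppose that $T$ has first vertex $v$, and that $(P,T)$ and a later flag $(P',T')$ belong to a common hyperedge $e$. Either $T'\subseteq\{v\}$, which allows three flags, or $T'$ contains a vertex after $v$. In the second case $v$ is a non-sink vertex of $e$, which leaves at most $\kappa$ choices for $e$.

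The support graph of the $W_i$ thus has degeneracy at most $3+3^b\kappa$. It has $2^{O(b)}m$ edges, so the second trace takes time $2^{O(b)}m\kappa$. ∎

**Proof of Theorem 2(1).** Order the motif so that $e_1\subseteq e_2$. Every query needed prescribes 0 for the first private region and for the third pair region. Thus a 3-admissible signature has size $t$, and $R_1(e,t)=\langle e,|e|\rangle$. It follows that only the rows $(e,|e|)$ of $S_1$ and $A_1$ contribute to (5).

A nonzero entry of $S_1(e,f)$ in such a row forces $e\subseteq f$. Assign the pair $(e,f)$ to $f$ if $e\subseteq K(f)$, and to $e$ otherwise. In the second case, $f\in Q_v$ for one of the first $\min\{|e|,b+1\}$ vertices $v$ of $e$. So each hyperedge is assigned at most $2^b+(b+1)b$ pairs. For each pair, let the third hyperedge range over the list of the member to which the pair is assigned. This evaluates (3) in time $2^{O(b)}h$.

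A nonzero entry of $A_1$ in row $(e,|e|)$ forces $P(e)=e$, so it lies in column $(e,e)$. Since hyperedges are distinct, each column of $W_3=B_3^TA_1$ receives contributions from at most one hyperedge. It therefore has at most $2^b$ nonzero entries. For each nonzero $W_1[\phi,\phi']$, enumerate the nonzero entries $W_3[\psi,\phi]$ and look up $W_2[\phi',\psi]$. This evaluates the second trace in time $2^{O(b)}h$. ∎

**Proof of Theorem 2(2).** Splitting entries by sign and binary digit writes each matrix in (5) as an integer combination of $O(\log h)$ zero–one matrices of no larger support. The trace of a product of three such matrices is the number of triangles in a tripartite graph with $2^{O(b)}h$ edges. Each trace in (5) needs $O(\log^3h)$ such counts. ∎

## 7. Reductions from triangles and cliques

**Proof of Theorem 2(3).** A motif is non-nested exactly when every hyperedge incident with an empty pair region has a nonempty private region. Let $j$ be the number of nonempty pair regions. The non-nested motifs are as follows.

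- For $j=3$, the centre and the number of nonempty private regions are arbitrary. This gives 8 motifs.
- For $j=2$, the two end hyperedges have nonempty private regions. The centre and the middle private region are arbitrary. This gives 4 motifs.
- For $j\le1$, all private regions are nonempty, and connectivity forces a nonempty centre. This gives 2 motifs.

Let $\Gamma$ be a graph with $\mu$ edges and degrees $\delta_v$. Three edges form a triangle, a path, a two-edge path with a disjoint edge, a matching, or a star. Denote the respective counts by $N_3,N_2,N_1,N_0,N_*$. Then
$$N_*=\sum_v\binom{\delta_v}3,\qquad N_2+3N_3=\sum_{uv\in E(\Gamma)}(\delta_u-1)(\delta_v-1),$$
$$N_1+2N_2+3N_3+3N_*=(\mu-2)\sum_v\binom{\delta_v}2,\qquad N_0+N_1+N_2+N_3+N_*=\binom\mu3.$$
So, up to additive terms computable in time $O(\mu)$, the counts $N_2,N_1,N_0$ equal $-3N_3,\ 3N_3,\ -N_3$ respectively.

Regard the edges of $\Gamma$ as hyperedges. If the motif has a nonempty centre, add one new vertex to all of them. The five configurations then have $3,2,1,0,0$ nonempty pair regions, respectively.

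Suppose $j\le2$. If all private regions of the motif are nonempty, also give each hyperedge its own new vertex. The motif count is then $N_2$, $N_1$ or $N_0+N_*$ for $j=2,1,0$ respectively, and it determines $N_3$.

Suppose $j=3$. Start instead from the tripartite tensor product $\Gamma\times K_3$, which has $6\mu$ edges and $6N_3$ triangles. Its edges fall into three classes, and each triangle uses one edge from each class. Choose as many classes as the motif has nonempty private regions, and give each hyperedge in those classes its own new vertex. The motif count is $6N_3$.

In every case the rank is at most 4 and $h=O(\mu)$. ∎

**Proof of Theorem 3.** Choose integers $1\le u\le k$ with $(k-u)/u=\gamma$. There are infinitely many choices. As in [17], we view a $3k$-clique as three compatible $k$-cliques.

Let $\Gamma$ be a graph on $[N]$. A *piece* is a triple $(i,I,y)$ with $i\in\{1,2,3\}$, $I\subseteq[k]$, $|I|=u$ and $y\in[N]^I$. Two pieces *conflict* if their first coordinates differ and some entry of one tuple is equal or non-adjacent to some entry of the other.

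Create a vertex for each unordered conflicting pair of pieces. For each $i$ and each ordered $k$-clique $x$ of $\Gamma$, create a hyperedge $e_{i,x}$ of *class* $i$. It consists of one new private vertex and all conflicting pairs that contain a piece $(i,I,x|_I)$.

There are $O(N^k)$ hyperedges, each of size $O(N^u)$. Every vertex has degree at most $2N^{k-u}$. For $i\ne i'$, the hyperedges $e_{i,x}$ and $e_{i',x'}$ are disjoint exactly when $x$ and $x'$ together form a $2k$-clique. Hence $\Gamma$ has a $3k$-clique if and only if there are three pairwise disjoint hyperedges of different classes.

By inclusion–exclusion, it suffices to count the pairwise disjoint triples in each of the seven nonempty unions of classes. In a hypergraph with $m'$ hyperedges and $w$ intersecting pairs, this number is
$$\binom{m'}3-(m'-2)w+\#\text{open}+2\,\#\text{closed}.$$
The number $w$ can be computed directly in time $O(\sum_vd_v^2)=O(N^{2k})$. The last two terms come from the census.

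Before computing each census, pad the hypergraph on new vertices. Add $N^k$ disjoint hyperedges of size $N^u$, and $N^{k-u}$ hyperedges of size three that share the same two vertices. This adds exactly $\binom{N^{k-u}}3$ closed triples and no open triples. It also forces $\kappa\ge N^{k-u}$, because the earlier shared vertex is never a sink. After padding,
$$h=\Theta(N^{k+u}),\qquad r=\Theta(N^u),\qquad \kappa=\Theta(N^{k-u}).$$
Thus $\kappa=\Theta(r^\gamma)$ and $hr\kappa^2=\Theta(N^{3k})$. The total time is $O(N^{2k}+N^{3k(1-\varepsilon)})=O(N^{3k(1-\varepsilon)})$. ∎
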